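\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\dimp}{\dim_{\mathrm{P}}}
\newcommand{\dimi}[1]{\overline{\dim}_{#1}\,}
\newcommand{\dimm}[1]{\overline{\dim}^{\,\mathrm{mod}}_{#1}\,}
\newcommand{\dims}[1]{\dim^{\mathrm{P}}_{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{lorentzlemma}{Lorentz's Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

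\title{Meeting every differentiable copy of a fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small a set can be if it meets every differentiable copy of a given analytic set $E\subseteq\R^n$. The infimum of the Hausdorff dimensions of such sets is $n$ minus the packing dimension of $E$, which is what translates of $E$ already require. The same duality holds, in both directions, between the intermediate dimensions and the packing spectrum. In particular, we answer Liu's question on additive complements. For bi-Lipschitz copies the formula fails.
\end{abstract}

\maketitle

\section{Fractals and their copies}

A set $B$ meets every translate of $E\subseteq\R^n$ exactly when $-B$ is an additive complement of $E$, that is, when $E-B=\R^n$. The larger $E$ is, the smaller $B$ can be. We find the exact rate of exchange for a whole scale of dimensions, and we show that it stays the same when $B$ must also meet every differentiable deformation of $E$.

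To be specific, call a map $f\colon E\to\R^n$ \emph{regular} if it is continuous and, for all but countably many $x\in E$, there is an invertible linear map $D_x$ with
\[
f(y)=f(x)+D_x(y-x)+o(|y-x|)\qquad\text{as $y\to x$ in $E$.}
\]
The image $f(E)$ is then a \emph{differentiable copy} of $E$. Nothing is assumed about how $D_x$ depends on $x$. All $C^1$ local diffeomorphisms are regular. On an open interval, so are all strictly monotone convex functions and all nonconstant real analytic functions. We say that $B$ \emph{blocks} $E$ if it meets every differentiable copy of $E$.

Our result involves three families of dimensions, which are defined below. As the parameter runs from $0$ to $1$, the upper intermediate dimension $\dimi{\eta}$ runs from Hausdorff dimension $\dimh$ to upper box dimension. Its countably stable version $\dimm{\eta}$ and the packing spectrum $\dims{\theta}$ both run from Hausdorff dimension to packing dimension $\dimp$.

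\begin{thm}\label{main}
Let $E\subseteq\R^n$ be a nonempty analytic set and let $0\le\theta\le1$. Let $A$ range over the compact sets for which $E+A$ has nonempty interior, and let $B$ range over the $\sigma$-compact sets which block $E$. Then
\begin{enumerate}[\scshape (i)]
\item $\inf_A\dimi{1-\theta}A=\inf_B\dimm{1-\theta}B=n-\dims{\theta}E$, and
\item $\inf_A\dims{\theta}A=\inf_B\dims{\theta}B=n-\dimm{1-\theta}E$.
\end{enumerate}
\end{thm}

Keleti and M\'ath\'e \cite{KM} discovered that Hausdorff and packing dimension are dual under additive complements. Their theorems for Borel sets correspond to the cases $\theta=0$ and $\theta=1$, with translates in place of differentiable copies. Liu \cite{Liu} introduced the packing spectrum, recovered it from the Cartesian products $E\times A$, and asked whether it can also be recovered from the sumsets $E+A$ \cite[Question~6.8]{Liu}. The formula for $A$ in part~\textsc{(i)} shows that it can.

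The formulas for $B$ belong to the full measure version of the Erd\H{o}s similarity problem. Erd\H{o}s, Kunen, and Mauldin \cite{EKM} showed that for each nonempty perfect set of reals some null set meets all of its translates. Shmerkin and Yavicoli \cite{SY} found null sets meeting all polynomial images under a logarithmic dimension hypothesis. Yavicoli \cite{Yav} removed the hypothesis, and her null sets meet all $C^{1,\alpha}$ and all convex images. For $C^1$ maps her null set depends on a compact family of maps fixed in advance. Jung and Lai \cite{JL} treat all $C^1$ images at once, with a set that is small in category. Fractal percolation gives sets of the right dimension for finite-dimensional families of copies, by work of Shmerkin and Suomala \cite{SS}. Theorem~\ref{main} gives the exact dimension, with a single set serving all differentiable maps. Like any statement about dimension, it carries no information when $\dimp E=0$.

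We now give the definitions. We write $U(x,r)$ for the open Euclidean ball, $|G|$ for the diameter of a set $G$, and $\norm{x}$ for the maximum norm. For $0<\eta\le1$ and $0<R<1$, the \emph{window} at $R$ is the interval
\[
W_\eta(R)=[R^{1/\eta},R].
\]
The \emph{upper intermediate dimension} $\dimi{\eta}F$ of a bounded set $F$ \cite{FFK} is the infimum of those $t$ for which, for all sufficiently small $R$, there is a cover $\{G_i\}$ of $F$ with $|G_i|\in W_\eta(R)$ and $\sum_i|G_i|^t\le1$. By convention $\dimi{0}=\dimh$. For an arbitrary set $F$,
\[
\dimm{\eta}F=\inf\Big\{\sup_i\dimi{\eta}F_i : F\subseteq\bigcup_{i\in\N}F_i,\ \text{each $F_i$ bounded}\Big\}.
\]

Next let $0\le\theta<1$. For $|G|\le R<1$, let $\Phi^t_\theta(G,R)$ be the supremum of $\sum_i(2r_i)^t$ over finite families of disjoint balls $U(x_i,r_i)$ with $x_i\in\overline G$ and $r_i\in W_{1-\theta}(R)$. Put
\[
\mathcal P^t_\theta(F)=\lim_{\rho\to0}\ \inf\Big\{\sum_j\Phi^t_\theta(G_j,R_j): F\subseteq\bigcup_{j\in\N}G_j,\ |G_j|\le R_j\le\rho\Big\}.
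\]
The \emph{packing spectrum} \cite{Liu} is $\dims{\theta}F=\inf\{t>0:\mathcal P^t_\theta(F)=0\}$, together with $\dims{1}=\dimp$. It is countably stable, and $\dims{0}=\dimh$. We need two results about it.

\begin{thm}[Liu \cite{Liu}]\label{liu}
\hfill
\begin{enumerate}[\scshape (i)]
\item For nonempty sets $E,F\subseteq\R^n$ and $0\le\theta\le1$,
\[
\dimh(E\times F)\le\dims{\theta}E+\dimm{1-\theta}F.
\]
\item Let $E$ be analytic, $0\le\theta<1$, and $0<s<\dims{\theta}E$. There is a probability measure $\mu$ supported on a compact subset of $E$ such that, for $\mu$-almost every $x$ and every sufficiently small $R$ (depending on $x$), some $r\in W_{1-\theta}(R)$ satisfies $\mu(U(x,r))\le r^s$.
\end{enumerate}
\end{thm}

The first of these gives the easy half of Theorem~\ref{main}, as Liu observed for additive complements.

\begin{lemma}\label{easy}
Each infimum in Theorem~\ref{main} is at least the value stated there.
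\end{lemma}

\begin{proof}
Let $F$ be one of the sets $A$ or $B$. Then $E+F$ or $E-F$ has nonempty interior. Both are Lipschitz images of $E\times F$, so $\dimh(E\times F)\ge n$. Apply Theorem~\ref{liu}\textsc{(i)} with the factors in either order, and use $\dimm{\eta}A\le\dimi{\eta}A$.
\end{proof}

Here is a heuristic for the other half. Divide a cube into $M^n$ subcubes, and suppose that $E$ occupies $N$ of them. A random block of about $(M^n/N)\log M$ subcubes meets every translate of this pattern. Choosing such a block at every level produces a set whose branching is complementary to that of $E$. A differentiable map is nearly affine between scales $r$ and $r/M$ when $r$ is small, so it ought to do no harm.

The difficulty is that $E$ may show exponentially many different patterns at level $i$. A block which serves all of them by a union bound is larger by a factor of order $i$. One can absorb this factor by letting $M$ grow with $i$, but a differentiable map approaches its derivative at no particular rate, so no rate of growth suits every map. In Section~\ref{sec:resist} we keep $M$ fixed, let blocks fail, and show that the failures can be avoided. Sections~\ref{sec:ub} and~\ref{sec:ub2} deduce Theorem~\ref{main}. Section~\ref{sec:bilip} shows that it does not extend to bi-Lipschitz copies.

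\section{Some sets resist perturbation}\label{sec:resist}

Call $f\colon K\to\R^n$ \emph{$\delta$-flat} if
\[
|f(y)-f(x)-(y-x)|\le\delta|y-x|\qquad\text{for all $x,y\in K$.}
\]
Fix an integer $M\ge2$. A \emph{cube of level $i$} is a set $Q=p+M^{-i}[0,1)^n$ with $p\in M^{-i}\Z^n$. Its \emph{children} are the cubes of level $i+1$ inside it. A child $Q'$ has corner $p+M^{-i-1}v(Q')$, where $v(Q')\in\{0,\dots,M-1\}^n$. A flat map moves all the children of a cube by nearly the same vector.

\begin{lemma}\label{round}
Let $f\colon K\to\R^n$ be $\delta$-flat with $\delta=1/(2\sqrt n\,M)$. Let $Q$ have level $i$, let $x\in Q\cap K$, and suppose $\norm{f(x)-z}\le2M^{-i}$. Then there is $a\in\Z^n$ with $\norm a\le3M$ such that, for every child $Q'$ of $Q$ and every $x'\in Q'\cap K$,
\[
\norm{f(x')-z-(a+v(Q'))M^{-i-1}}\le2M^{-i-1}.
\]
\end{lemma}

\begin{proof}
Let $p$ be the corner of $Q$, write
\[
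f(x')-z=[f(x)-z+p-x]+[x'-p]+[f(x')-f(x)-(x'-x)],
\]
and multiply by $M^{i+1}$. The first bracket now has norm at most $3M$ and does not depend on $x'$. Let $a$ be a nearest integer vector to it. The second bracket is within $1$ of $v(Q')$, and the third has norm at most $\delta\sqrt n\,M=1/2$. The three errors add up to at most $2$.
\end{proof}

\subsection{The middle third Cantor set}
When the pattern never changes, one block is enough. We illustrate this with the middle third Cantor set $\C$. Concatenating blocks supplied by the following lemma is the method by which Erd\H{o}s, Kunen, and Mauldin \cite{EKM} and Dougherty, Lutz, Mauldin, and Teutsch \cite{DLMT} construct additive complements.

\begin{lorentzlemma}[\cite{Lor}, in the form given in \cite{DLMT}]
If $D\subseteq[0,k)$ is a set of $\ell\ge2$ integers, then $O(k\log\ell/\ell)$ integer translates of $D$ cover $[0,k)\cap\Z$.
\end{lorentzlemma}

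Let $M=3^m$, and let $D$ consist of the $2^m$ integers in $[0,M)$ whose ternary digits are all $0$ or $2$. Apply the lemma to $M-1-D$ with $k=7M$. After a translation we obtain a set $H$ of $O(m(3/2)^m)$ integers which meets $a+D$ for every integer $a$ with $|a|\le3M$. Let
\[
B=\Big\{\sum_{i=0}^\infty h_iM^{-i-1}:h_i\in H\Big\}.
\]
Its upper box dimension is at most $\log(\card H)/\log M\le 1-\log2/\log3+o(1)$ as $m\to\infty$.

Suppose $f\colon\C\to\R$ is $1/(2M)$-flat and $|f(0)|\le2$. Start from $Q=[0,1)$ and $x=z=0$. Lemma~\ref{round} supplies $a$, and we pass to a child $Q'$ with $v(Q')\in D$ and $a+v(Q')\in H$, taking $x'$ to be its left endpoint. Repeating this gives in the limit a point of $\C$ whose image lies in $B$.

\subsection{Blocks for an arbitrary measure}
In general the branching depends on the place and on the scale. We keep track of it with a measure.

\begin{defn}\label{def:dual}
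Let $\mu$ be a nonzero finite Borel measure with compact support. A compact set $B$ is \emph{$\epsilon$-dual} to $\mu$ if there are a Borel probability measure $\nu$ and a constant $c>0$ with the following property. For every $b\in B$ there is $x\in\supp\mu$ such that
\begin{equation}\label{dual}
\mu(U(x,r))\,\nu(U(b,r))\ge c\,r^{n+\epsilon}\qquad\text{for all $0<r\le1$.}
\end{equation}
\end{defn}

The same point $x$ must serve at every scale. This is what will let us pass information about windows from $\mu$ to $B$. If $B$ is $\epsilon$-dual to $\mu$, then so are $-B$ and the translates of $B$.

\begin{thm}\label{key}
For every $\epsilon>0$ there is $\delta=\delta(n,\epsilon)>0$ such that the following holds. Let $\mu$ be a nonzero finite Borel measure with compact support $K\subseteq\R^n$. Then there are a point $x_0\in K$ and a compact set $B$ such that
\begin{enumerate}[\scshape (i)]
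\item $B$ meets $f(K)$ for every $\delta$-flat $f\colon K\to\R^n$ with $\norm{f(x_0)}\le2$, and
\item $B$ is $\epsilon$-dual to $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
For a positive integer $m$, put
\[
M=2^m,\qquad J=nm+1,\qquad \Lambda=2\ln\big(4(7M)^n\big).
\]
Since $J$ and $\Lambda$ grow linearly in $m$, we can fix $m$ with
\begin{equation}\label{mlarge}
4\cdot9^n\Lambda J^2\le M^\epsilon.
\end{equation}
Let $\delta=1/(2\sqrt n\,M)$.

We first select a tree $\T$ of cubes of positive measure by dyadic pigeonholing. Its root $Q_0$ is any such cube of level $0$. Given $Q\in\T$, list the measures of its children as $\mu_1\ge\mu_2\ge\dots\ge\mu_{M^n}$. Then
\[
\mu(Q)\le\sum_{j=0}^{nm}2^j\mu_{2^j},
\]
so some $j\in\{0,\dots,nm\}$ has $2^j\mu_{2^j}\ge\mu(Q)/J$. Fix such a $j=j(Q)$ and call it the \emph{type} of $Q$. The first $2^j$ children in the list are the \emph{successors} of $Q$ in $\T$. Each successor $Q'$ satisfies
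\begin{equation}\label{mass}
\mu(Q')\ge\frac{\mu(Q)}{J\,2^{j(Q)}}.
\end{equation}
Choose a point $x_Q\in Q\cap K$ for each $Q\in\T$, and let $x_0=x_{Q_0}$.

Next we choose the blocks. Let
\[
H=\{h\in\Z^n:\norm h\le4M\}\qquad\text{and}\qquad N_j=4\Lambda2^{-j}\card H.
\]
A type $j$ is \emph{thin} if $2^j<\Lambda$, and \emph{thick} otherwise. A \emph{word} is a finite sequence of letters $(j,h)$, where $j$ is a type and $h\in H$. The \emph{reduction} $\bar w$ of a word $w$ is obtained by replacing each letter $(j,h)$ of thin type with $(j,0)$. For each reduced word $u$ and each thick type $j$, form a random set $S(u,j)\subseteq H$ by including each element with probability $\Lambda2^{-j}$. All these choices are independent. For any word $w$ define
\[
H(w,j)=
\begin{cases}
H&\text{if $j$ is thin,}\\
S(\bar w,j)&\text{if $j$ is thick and $\card S(\bar w,j)\le N_j$,}\\
\emptyset&\text{otherwise.}
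\end{cases}
\]
In every case
\begin{equation}\label{size}
\card H(w,j)\le N_j.
\end{equation}

We define by recursion what it means for a word $w$ to \emph{serve} a cube $Q\in\T$ to depth $d$. Every word serves every cube to depth $0$. Writing $j=j(Q)$, the word $w$ serves $Q$ to depth $d+1$ if, for every $a\in\Z^n$ with $\norm a\le3M$, there is a successor $Q'$ of $Q$ such that $h=a+v(Q')$ satisfies
\begin{equation}\label{serve}
h\in H(w,j)\quad\text{and}\quad\text{the word $w(j,h)$ serves $Q'$ to depth $d$.}
\end{equation}
Note that $a+v(Q')$ always lies in $H$. Three facts follow by induction on $d$. Serving to depth $d+1$ implies serving to depth $d$. Words with the same reduction serve the same cubes to the same depths. Finally, whether $w$ serves $Q$ to depth $d$ depends only on the sets $S(u,\cdot)$ for which $u$ equals or extends $\bar w$.

The next estimate is a recursion of the kind used for fractal percolation by Chayes, Chayes, and Durrett \cite{CCD}.

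\begin{lemma}\label{half}
For all $w$, $Q$, and $d$, the probability that $w$ serves $Q$ to depth $d$ is at least $1/2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{half}]
The case $d=0$ is trivial. Assume the lemma for $d$, and let $j=j(Q)$.

Suppose $j$ is thin, and fix one successor $Q'$. With probability at least $1/2$, the word $w(j,0)$ serves $Q'$ to depth $d$. In that event so does every $w(j,h)$, since these words have the same reduction. As $H(w,j)=H$, condition \eqref{serve} then holds for every $a$.

Suppose $j$ is thick, and fix $a$. For each successor $Q'$, with $h=a+v(Q')$, consider the event
\[
h\in S(\bar w,j)\quad\text{and}\quad\text{$w(j,h)$ serves $Q'$ to depth $d$.}
\]
Its two parts are independent, so it has probability at least $\Lambda2^{-j}/2$. Different successors give different vectors $h$, and hence different reduced words $\bar w(j,h)$. The $2^j$ events therefore depend on disjoint collections of random choices. The probability that none of them occurs is at most
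\[
\big(1-\Lambda2^{-j}/2\big)^{2^j}\le e^{-\Lambda/2}=\frac1{4(7M)^n}.
\]
There are at most $(7M)^n$ vectors $a$, so the probability that this happens for some $a$ is at most $1/4$. By Markov's inequality, $\card S(\bar w,j)>N_j$ with probability at most $1/4$. Outside these two events, $w$ serves $Q$ to depth $d+1$.
\end{proof}

Say that $w$ \emph{serves} $Q$ if it does so to every depth. The events in Lemma~\ref{half} decrease with $d$, so the empty word serves $Q_0$ with probability at least $1/2$. Fix an outcome in which it does. A cube has finitely many successors. Hence, whenever $w$ serves $Q$ and $\norm a\le3M$, a single successor $Q'$ satisfies \eqref{serve} for all $d$.

Call an infinite sequence of letters $(j_i,h_i)_{i\ge0}$ \emph{admissible} if $h_i\in H(w_i,j_i)$ for all $i$, where $w_i$ consists of the first $i$ letters. Its \emph{value} is $\sum_{i\ge0}h_iM^{-i-1}$. Let $B$ be the set of values of those admissible sequences for which there is an infinite branch $Q_0\supseteq Q_1\supseteq\cdots$ of $\T$ with
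\begin{equation}\label{match}
j_i=j(Q_i)\qquad\text{for all $i$.}
\end{equation}
The pairs consisting of such a sequence and such a branch form a closed subset of a product of finite sets. The value is a continuous function of the pair, so $B$ is compact.

To prove \textsc{(i)}, let $f$ be $\delta$-flat with $\norm{f(x_0)}\le2$. We construct cubes $Q_i\in\T$ and words $w_i=(j_0,h_0)\cdots(j_{i-1},h_{i-1})$ such that $w_i$ serves $Q_i$ and
\begin{equation}\label{track}
\Big\|f(x_{Q_i})-\sum_{l<i}h_lM^{-l-1}\Big\|\le2M^{-i}.
\end{equation}
Both conditions hold for $i=0$. Given them for $i$, Lemma~\ref{round} supplies a vector $a$. Choose a successor $Q_{i+1}$ satisfying \eqref{serve} for this $a$ and all $d$, and put $j_i=j(Q_i)$ and $h_i=a+v(Q_{i+1})$. Both conditions now hold for $i+1$. The resulting sequence is admissible and satisfies \eqref{match}. The points $x_{Q_i}$ converge to some $x\in K$, and \eqref{track} shows that $f(x)$ is the value of the sequence. Thus $f(x)\in B$.

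To prove \textsc{(ii)}, generate a random admissible sequence as follows. After a word $w$, choose $j$ uniformly among the types with $H(w,j)\ne\emptyset$, and then choose $h$ uniformly from $H(w,j)$. The thin type $0$ is always available. Let $\nu$ be the distribution of the value of this sequence.

Let $b\in B$. Take a sequence and a branch as in \eqref{match} which witness this, and let $x=\lim x_{Q_i}$. Given $0<r\le1$, let $i$ be least with $16\sqrt n\,M^{-i}<r$. Then $Q_i\subseteq U(x,r)$. Also, two sequences which share their first $i$ letters have values within $16M^{-i}$ of each other in the maximum norm. So \eqref{mass} and \eqref{size} give
\[
\mu(U(x,r))\ge\mu(Q_0)\prod_{l<i}\frac1{J\,2^{j_l}}
\qquad\text{and}\qquad
\nu(U(b,r))\ge\prod_{l<i}\frac1{J\,N_{j_l}}.
\]
The types cancel in the product, because $J^22^jN_j\le4\Lambda J^2(9M)^n\le M^{n+\epsilon}$ by \eqref{mlarge}. Hence
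\[
\mu(U(x,r))\,\nu(U(b,r))\ge\mu(Q_0)M^{-i(n+\epsilon)}\ge\mu(Q_0)\Big(\frac r{16\sqrt n\,M}\Big)^{n+\epsilon}.\qedhere
\]
\end{proof}

\begin{rem}
The reduction of words is needed when $\T$ has long stretches without branching, as it does when $\dimh K=0<\dimp K$. If the choices below a thin letter were independent, the union bound over $a$ would multiply the probability of failure at each level of such a stretch.
\end{rem}

Since $\delta$ does not depend on $\mu$, the Baire category theorem takes us from flat maps to regular ones.

\begin{cor}\label{block}
Let $\mu$ be a nonzero finite Borel measure without atoms, supported on a compact subset of $E$, and let $\epsilon>0$. Then
\begin{enumerate}[\scshape (i)]
\item $E+A$ has nonempty interior for some compact set $A$ which is $\epsilon$-dual to $\mu$, and
\item $E$ is blocked by a countable union of compact sets, each $\epsilon$-dual to $\mu$.
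\end{enumerate}
\end{cor}

\begin{proof}
Let $K=\supp\mu$, and take $\delta$, $x_0$, and $B$ from Theorem~\ref{key}. The map $x\mapsto x-z$ is $\delta$-flat, so $z\in K-B$ whenever $\norm{x_0-z}\le2$. This proves \textsc{(i)} with $A=-B$.

For \textsc{(ii)}, let $V$ be an open ball with rational center and radius which meets $K$, and let $L$ be an invertible rational matrix. The restriction $\mu|_V$ is nonzero, and its support $K_V$ lies in $K\cap\overline V$. Let $\mu'$ be the image of $\mu|_V$ under $L$, and let $B_{V,L}$ be the set which Theorem~\ref{key} gives for $\mu'$. Choose $\kappa\in(0,1]$ with $|Lz|\ge\kappa|z|$ for all $z$. Then
\[
\mu'(U(Lx,\kappa r))\le\mu(U(x,r)).
\]
Applying \eqref{dual} for $\mu'$ at radius $\kappa r$, we see that $B_{V,L}$ is $\epsilon$-dual to $\mu$. We claim that the union of the integer translates of all the sets $B_{V,L}$ blocks $E$.

Let $f$ be regular. For $L$ as above and $k\ge1$, let $F_{L,k}$ be the set of $x\in K$ such that
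\[
|f(y)-f(x)-L(y-x)|\le\delta\,|L(y-x)|\qquad\text{for all $y\in K\cap U(x,1/k)$.}
\]
This set is closed because $f$ is continuous. If $f$ has an invertible derivative $D_x$ at $x\in K$, then $x\in F_{L,k}$ for $L$ close to $D_x$ and $k$ large. So $K$ is covered by the sets $F_{L,k}$ and countably many points. As $\mu$ has no atoms, $K$ has no isolated points. By the Baire category theorem, some $F_{L,k}$ contains $K\cap\overline V$ for a ball $V$ as above with $|V|<1/k$. Then $f\circ L^{-1}$ is $\delta$-flat on $L(K_V)=\supp\mu'$. After subtracting a suitable integer vector, this map satisfies the hypothesis of Theorem~\ref{key}\textsc{(i)}. Hence $f(K_V)$ meets an integer translate of $B_{V,L}$.
\end{proof}

\section{Upper bound}\label{sec:ub}

It remains to estimate the dimensions of dual sets. By \eqref{dual}, $\nu$ is heavy at every scale where $\mu$ is light. In this section $\mu$ is light at some scale of every window.

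\begin{thm}\label{ub1}
Let $E$ be analytic, $0\le\theta<1$, and $0<s<\dims{\theta}E$. There is a nonzero finite measure $\mu$ without atoms, supported on a compact subset of $E$, such that every set $B$ which is $\epsilon$-dual to $\mu$ satisfies
\[
\dimi{1-\theta}B\le n-s+\epsilon.
\]
\end{thm}

\begin{proof}
Let $\eta=1-\theta$, and let $\mu_0$ be the measure from Theorem~\ref{liu}\textsc{(ii)}. For $k\ge2$ let
\[
K_k=\big\{x\in\supp\mu_0:(\forall R\in(0,1/k])\,(\exists r\in W_\eta(R))\ \mu_0(U(x,r))\le r^s\big\}.
\]
The function $(x,r)\mapsto\mu_0(U(x,r))$ is lower semicontinuous and windows are compact, so $K_k$ is closed. The union of these sets has full measure. Fix $k$ with $\mu_0(K_k)>0$, and let $\mu=\mu_0|_{K_k}$. Then $\supp\mu\subseteq K_k$, and $\mu$ has no atoms since $s>0$.

Let $B$ be $\epsilon$-dual to $\mu$, with $\nu$ and $c$ as in Definition~\ref{def:dual}. Put $t=n-s+\epsilon$, and let $R\le1/k$. By \eqref{dual}, each $b\in B$ has a radius $r_b\in W_\eta(R)$ with
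\[
\nu(U(b,r_b))\ge c\,r_b^t.
\]
The $5r$-covering theorem \cite[Theorem~2.1]{Mat} yields disjoint balls $U(b_i,r_{b_i})$ such that the concentric closed balls of radius $5r_{b_i}$ cover $B$. By disjointness, $\sum_ir_{b_i}^t\le1/c$. Cover the $i$th enlarged ball by $C_n$ sets of diameter $r_{b_i}$, where $C_n$ depends only on $n$. This gives a cover $\{G\}$ of $B$ with diameters in $W_\eta(R)$. For any $t'>t$,
\[
\sum_G|G|^{t'}\le C_nc^{-1}R^{t'-t},
\]
which is at most $1$ for all small $R$. Thus $\dimi{\eta}B\le t$.
\end{proof}

\section{Upper bound II}\label{sec:ub2}

We now exchange the quantifiers and look for a measure which is light at every scale of infinitely many windows. Angelini \cite{Ang} uses this condition to define packing intermediate dimensions of measures.

\begin{thm}\label{ub2}
Let $E$ be analytic, $0\le\theta<1$, and $0<s<\dimm{1-\theta}E$. There is a probability measure $\mu$ without atoms, supported on a compact subset of $E$, such that every set $B$ which is $\epsilon$-dual to $\mu$ satisfies
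\[
\dims{\theta}B\le n-s+\epsilon.
\]
\end{thm}

\begin{proof}
Let $\eta=1-\theta$, and fix $s'$ with $s<s'<\dimm{\eta}E$. We begin with Frostman's lemma for a single window; compare \cite[Proposition~2.3]{FFK}.

\begin{lemma}\label{onewindow}
Let $F$ be bounded with $\dimi{\eta}F>s'$. There are arbitrarily small $R$ for which some probability measure $\lambda$ on a finite subset of $F$ satisfies
\[
\lambda(U(y,2r))\le r^s\qquad\text{for all $y\in\R^n$ and $r\in W_\eta(R)$.}
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{onewindow}]
There are arbitrarily small $R$ such that every cover $\{G\}$ of $F$ with diameters in $W_\eta(R)$ has $\sum|G|^{s'}>1$. Since $s<s'$, it is enough to obtain $\lambda(U(y,2r))\le Cr^{s'}$ for these $R$, with $C$ independent of $R$.

If $\eta=1$, a maximal $R/2$-separated subset of $F$ has more than $R^{-s'}$ points, and the uniform measure on it will do.

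If $\eta<1$, we may assume $R^{1/\eta}\le R/4$. Consider the dyadic cubes whose diameters lie in $W_\eta(R)$. In each smallest such cube $Q$ which meets $F$, place mass $|Q|^{s'}$ at one point of $F$. Then pass through the larger cubes in increasing order of size, scaling the mass inside $Q$ down to $|Q|^{s'}$ whenever it exceeds that amount. At the end, each cube $Q$ under consideration has mass at most $|Q|^{s'}$, and each point of $F$ lies in a cube for which equality holds. The maximal cubes with equality are disjoint and cover $F$, so the total mass exceeds $1$. Let $\lambda$ be the normalized measure. For each $r\in W_\eta(R)$, one of the diameters considered lies in $[r/2,2r]$, and $U(y,2r)$ meets a bounded number of cubes of that diameter. The required bound follows.
\end{proof}

\begin{lemma}\label{manywindows}
There is a probability measure $\mu$, supported on a compact subset of $E$, such that every $x\in\supp\mu$ has arbitrarily small $R$ with
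\[
\mu(U(x,r))\le r^s\qquad\text{for all $r\in W_\eta(R)$.}
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{manywindows}]
Write $E=\pi(\N^\N)$ with $\pi$ continuous. Remove from $\N^\N$ every cylinder $Z$ with $\dimm{\eta}\pi(Z)\le s'$, and call the remainder $X$. By countable stability, $X$ is nonempty and $\dimm{\eta}\pi(Z\cap X)>s'$ for every cylinder $Z$ which meets $X$.

We construct finite families $\mathcal Z_0,\mathcal Z_1,\dots$ of cylinders meeting $X$. The members of $\mathcal Z_l$ will have length at least $l$ and positive weights with sum $1$. Their images under $\pi$ will be bounded and at distance at least some $d_l>0$ from each other. Let $\mathcal Z_0$ consist of one cylinder which meets $X$ and has bounded image.

Given $Z\in\mathcal Z_l$, apply Lemma~\ref{onewindow} to $\pi(Z\cap X)$ to obtain $R_Z<\min\{d_l,2^{-l}\}$ and a measure $\lambda_Z$. For each atom of $\lambda_Z$, choose a preimage in $Z\cap X$ and a cylinder $Z'\subseteq Z$ of length at least $l+1$ containing that preimage. The weight of $Z'$ is the weight of $Z$ times the mass of the atom. These cylinders make up $\mathcal Z_{l+1}$. The atoms are distinct points, so we can take the cylinders long enough that their images are at positive distances from each other and $|\pi(Z')|<R_Z^{1/\eta}$.

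The set $Y=\bigcap_l\bigcup\mathcal Z_l$ is compact, and the weights define a probability measure on it. Let $\mu$ be the image of this measure under $\pi$. Given $x\in\pi(Y)$ and $l$, take $Z\in\mathcal Z_l$ with $x\in\pi(Z)$, and let $r\in W_\eta(R_Z)$. Since $r<d_l$, the ball $U(x,r)$ meets the image of no other member of $\mathcal Z_l$. If it meets $\pi(Z')$ with $Z'\in\mathcal Z_{l+1}$, then the corresponding atom of $\lambda_Z$ lies in $U(x,2r)$. Hence $\mu(U(x,r))\le\lambda_Z(U(x,2r))\le r^s$.
\end{proof}

The measure $\mu$ of Lemma~\ref{manywindows} has no atoms. Let $B$ be $\epsilon$-dual to it, with $\nu$ and $c$ as in Definition~\ref{def:dual}, and put $t=n-s+\epsilon$. By \eqref{dual}, each $b\in B$ has arbitrarily small $R$ such that
\begin{equation}\label{heavy}
\nu(U(b,r))\ge c\,r^t\qquad\text{for all $r\in W_\eta(R)$.}
\end{equation}
Let $B_k$ be the set of $b\in B$ for which \eqref{heavy} holds with some $R$ satisfying $2R\le2^{-k}<4R$. Then $B\subseteq\bigcup_{k\ge k_0}B_k$ for every $k_0$.

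Suppose $y\in\overline{B_k}$ and $r\in W_\eta(2^{-k})$. Choose $b\in B_k$ within $r/2$ of $y$, together with its $R$. The number $\rho=\min\{r/2,R\}$ lies in $W_\eta(R)$ and is at least $r/4$. Therefore
\begin{equation}\label{heavy2}
\nu(U(y,r))\ge\nu(U(b,\rho))\ge c\,(r/4)^t.
\end{equation}
Divide $\R^n$ into a grid of cubes $Q$ of diameter $2^{-k}$, and let $Q^*$ be the $2^{-k}$-neighborhood of $Q$. The balls in the definition of $\Phi^{t'}_\theta(B_k\cap Q,2^{-k})$ are disjoint and lie in $Q^*$, and the sets $Q^*$ have bounded overlap. For $t'>t$, inequality \eqref{heavy2} thus gives
\[
\sum_Q\Phi^{t'}_\theta(B_k\cap Q,2^{-k})\le C\,2^{-k(t'-t)}\sum_Q\nu(Q^*)\le C'\,2^{-k(t'-t)},
\]
with constants independent of $k$. Summing over $k\ge k_0$ and letting $k_0\to\infty$, we find that $\mathcal P^{t'}_\theta(B)=0$. Hence $\dims{\theta}B\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
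Lemma~\ref{easy} gives the lower bounds. When the dimension of $E$ on the right side is $0$, the upper bounds follow by taking $A=[0,1]^n$ and $B=\R^n$. Otherwise suppose first that $\theta<1$, and let $s>0$ be less than that dimension. Take $\mu$ from Theorem~\ref{ub1} for part~\textsc{(i)}, or from Theorem~\ref{ub2} for part~\textsc{(ii)}, and apply Corollary~\ref{block}. Since $\dimm{1-\theta}$ and $\dims{\theta}$ are countably stable, both infima are at most $n-s+\epsilon$. Now let $\epsilon\to0$ and let $s$ increase to the dimension of $E$.

Finally, part~\textsc{(i)} with $\theta=1$ is the same statement as part~\textsc{(ii)} with $\theta=0$. The upper bounds in part~\textsc{(ii)} with $\theta=1$ follow from part~\textsc{(i)} with $\theta=0$, because $\dimp=\dimm{1}\le\dimi{1}$.
\end{proof}

\section{Bi-Lipschitz copies}\label{sec:bilip}

Theorem~\ref{key} tolerates Lipschitz perturbations with a small constant. Once large distortion is allowed, even the Cantor set can avoid any set of less than full dimension. The proof is a potential argument of the kind used in \cite{BFS}.

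\begin{thm}\label{bilip}
If $B\subseteq\R$ and $\dimh B<1$, then there is a bi-Lipschitz homeomorphism $f$ of $\R$ with $f(\C)\cap B=\emptyset$.
\end{thm}

\begin{proof}
Fix $t$ with $\dimh B<t<1$, and choose $M=3^m$ with $M-2-M^t\ge2^{m+1}$. In this proof an interval of level $i$ is a closed interval $[pM^{-i},(p+1)M^{-i}]$ with $p\in\Z$ and $i\ge0$. Cover $B$ by such intervals $I_1,I_2,\dots$ with $\sum_l|I_l|^t<1$. For an interval $I$ of any level put
\[
\phi(I)=|I|^{-t}\sum_{I_l\subseteq I}|I_l|^t,
\]
and call $I$ \emph{safe} if $\phi(I)<1$. The interval $[0,1]$ is safe.

A safe interval $I$ is not one of the $I_l$. The values of $\phi$ on its $M$ children therefore add up to $M^t\phi(I)$, and fewer than $M^t$ of the children are unsafe. So we can choose $2^m$ pairwise disjoint safe children in the interior of $I$. Start with $[0,1]$, repeat this choice inside every chosen interval, and let $F$ be the resulting Cantor set. A point of $F$ lies in the interior of a safe interval of each level, and hence in no other interval of that level. It belongs to no $I_l$, so $F\cap B=\emptyset$.

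The set $\C$ is built in the same way, with $2^m$ disjoint children chosen in each interval. Matching the children in order defines an increasing bijection $f\colon\C\to F$. If two points of $\C$ first fall into different intervals at level $i+1$, then both their distance and the distance between their images lie in $[M^{-i-1},M^{-i}]$. Thus $f$ is bi-Lipschitz with constant $M$. Extend it linearly across the gaps of $\C$, and with slope $1$ outside $[0,1]$.
\end{proof}

Theorems~\ref{main} and~\ref{bilip} together give the following statement about the classical dimensions.

\begin{cor}
For every nonempty analytic set $E\subseteq\R^n$,
\begin{align*}
\inf\{\dimh B:\text{$B$ meets every differentiable copy of $E$}\}&=n-\dimp E,\\
\inf\{\dimp B:\text{$B$ meets every differentiable copy of $E$}\}&=n-\dimh E.
\end{align*}
In particular, if $\dimp E>0$, then some dense $G_\delta$ set of full measure contains no differentiable copy of $E$. For $E=\C$ both infima equal $1-\log2/\log3$, and both become $1$ if differentiable copies are replaced by bi-Lipschitz copies.
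\end{cor}

\begin{thebibliography}{99}

\bibitem{Ang}
N.~Angelini, \emph{Packing intermediate dimensions of measures and applications}, preprint (2026), arXiv:2610.18929.

\bibitem{BFS}
R.~Broderick, L.~Fishman, and D.~Simmons, \emph{Quantitative results using variants of Schmidt's game: dimension bounds, arithmetic progressions, and more}, Acta Arith. \textbf{188} (2019), 289--316.

\bibitem{CCD}
J.~T. Chayes, L.~Chayes, and R.~Durrett, \emph{Connectivity properties of Mandelbrot's percolation process}, Probab. Theory Related Fields \textbf{77} (1988), 307--324.

\bibitem{DLMT}
R.~Dougherty, J.~H. Lutz, R.~D. Mauldin, and J.~Teutsch, \emph{Translating the Cantor set by a random real}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3027--3041.

\bibitem{EKM}
P.~Erd\H{o}s, K.~Kunen, and R.~D. Mauldin, \emph{Some additive properties of sets of real numbers}, Fund. Math. \textbf{113} (1981), 187--199.

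\bibitem{FFK}
K.~J. Falconer, J.~M. Fraser, and T.~Kempton, \emph{Intermediate dimensions}, Math. Z. \textbf{296} (2020), 813--830.

\bibitem{JL}
Y.~Jung and C.-K. Lai, \emph{Interior of certain sums and continuous images of very thin Cantor sets}, preprint (2024).

\bibitem{KM}
T.~Keleti and A.~M\'ath\'e, \emph{Equivalences between different forms of the Kakeya conjecture and duality of Hausdorff and packing dimensions for additive complements}, arXiv:2203.15731.

\bibitem{Liu}
P.~Liu, \emph{The packing spectrum: interpolation between Hausdorff and packing dimensions}, preprint (2026), arXiv:2610.10375.

\bibitem{Lor}
G.~G. Lorentz, \emph{On a problem of additive number theory}, Proc. Amer. Math. Soc. \textbf{5} (1954), 838--841.

\bibitem{Mat}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{SS}
P.~Shmerkin and V.~Suomala, \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. \textbf{251} (2018), no.~1195.

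\bibitem{SY}
P.~Shmerkin and A.~Yavicoli, \emph{Full measure universality for Cantor sets}, preprint (2025).

\bibitem{Yav}
A.~Yavicoli, \emph{The full-measure Erd\H{o}s similarity conjecture for perfect sets}, preprint (2026), arXiv:2612.43180.

\end{thebibliography}

\end{document}
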